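\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}

\begin{document}
\title[A bimodule proof of Koszulity]{A bimodule proof of Koszulity for semi-infinite highest weight categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heidersdorf, Nehme and Stroppel that a standard Koszul highest weight category, upper finite or essentially finite, is Koszul. We filter a quotient of the underlying algebra by tensor products of left and right standard modules and apply the K\"unneth formula. One argument covers both cases, as well as the finite dimensional theorem of \'Agoston, Dlab and Luk\'acs.
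\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Koszul algebras}
Let $A$ be a positively graded algebra whose degree zero part is semisimple. It is called Koszul if each irreducible module $L$ has a projective resolution
\[
\cdots\longrightarrow P^2\longrightarrow P^1\longrightarrow P^0\longrightarrow L
\]
with $P^n$ generated in degree $n$, see \cite{BGS}. Equivalently, $\Tor_n^A(A_0,L)$ is concentrated in degree $n$ for all $n$.

Such linear resolutions are often hard to find. In a highest weight category \cite{CPS88} the standard modules are more accessible than the irreducible ones. \'Agoston, Dlab and Luk\'acs \cite[Theorem~1.4]{ADL} proved that a finite dimensional quasi-hereditary algebra is Koszul as soon as its left and right standard modules have linear resolutions.

Heidersdorf, Nehme and Stroppel \cite{HNS} extended this criterion to the upper finite and essentially finite highest weight categories of \cite{BS}. They first show that the hypothesis passes to Serre quotients. They then adapt the induction of \cite{ADL} to lower finite posets, using an auxiliary class of modules. Finally they glue the resolutions obtained in a sequence of Serre quotients.

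\subsection*{The main result}
The purpose of this note is to prove their theorem directly.

\begin{defi}
A graded highest weight category is \emph{standard Koszul} if its standard objects have linear projective resolutions and its costandard objects have linear injective resolutions.
\end{defi}

\begin{thm}[{\cite[Theorem~2.9]{HNS}}]\label{intro}
Every standard Koszul highest weight category which is upper finite or essentially finite is Koszul.
\end{thm}

The precise statement is Theorem~\ref{main}, which asks of the poset only that its intervals be finite. For the proof, fix a weight $\mu$ and let $B$ be the quotient of $A$ by the idempotents $e_\nu$ with $\nu\nleq\mu$. Choose projective resolutions $Q^\bullet$ of the right module $A_0$ and $P^\bullet$ of the irreducible left module $L(\mu)$. There are three steps.
\begin{enumerate}
\item The $A$-bimodule $B$ is built, by extensions and a directed union, from the tensor products $\Delta(\lambda)\otimes\Delta^{\op}(\lambda)$ of left and right standard modules.
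\item If $N$ is one of these products, then $H_n(Q^\bullet\otimes_AN\otimes_AP^\bullet)$ lies in degree $n$ by the K\"unneth formula. Hence the same holds for $N=B$.
\item Since $L(\mu)$ is a $B$-module, $\Tor^A_n(A_0,L(\mu))$ is a quotient of $H_n(Q^\bullet\otimes_AB\otimes_AP^\bullet)$.
\end{enumerate}
All homology is computed over $A$ itself. We neither compare $\Ext$ groups of different categories nor glue resolutions, and we use no result of \cite{ADL}, \cite{BS} or \cite{HNS}.

The ingredients have a long history. Step (1) rests on the classical description of heredity ideals \cite{DR}, which reappears in the based quasi-hereditary algebras of \cite[Section~5]{BS}. We prove it in full, since the graded setting allows infinite flags. The closest precedent for step (2) is the work of Cline, Parshall and Scott \cite{CPS93,CPS94}. For finite posets and under parity assumptions, they compute extensions between irreducibles from the groups $\Ext(L,\nabla)$ and $\Ext(\Delta,L)$, and they deduce Koszulity from a graded form of these assumptions. In derived categories, step (1) corresponds to the filtration of the identity functor used by Dhillon \cite{Dh} and Zhou \cite{Zh} to construct BGG resolutions. Our contribution is to run the argument on the bimodule $B$ and to add step (3). Infinite posets then require nothing beyond the fact that homology commutes with directed unions.

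\subsection*{Applications}
In \cite[Section~4]{HNS}, linear resolutions are constructed for the standard modules over Khovanov algebras of type B. Koszulity of these algebras, and of the representations of the Deligne category $\mathrm{Rep}(\mathrm{O}_\delta)$, is then deduced from Theorem~\ref{intro}. The proof below can be substituted at that point without further changes.

\section{Koszul algebras and highest weight categories}

We work over an arbitrary field $\Bbbk$.

\begin{defi}
A \emph{locally unital algebra} is an algebra $A$ with orthogonal idempotents $e_\lambda$, $\lambda\in\Lambda$, such that $A=\bigoplus_{\lambda,\mu}e_\lambda Ae_\mu$. Throughout, $A=\bigoplus_{d\geq0}A_d$ is graded, each $e_\lambda A_de_\mu$ is finite dimensional, and $A_0$ is semisimple. Passing to a graded Morita equivalent algebra, we assume that
\[
A_0=\bigoplus_{\lambda\in\Lambda}D_\lambda,\qquad\text{where } D_\lambda=e_\lambda A_0e_\lambda \text{ is a division algebra.}
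\]
If $\Bbbk$ is algebraically closed, then $D_\lambda=\Bbbk$.

Modules are graded and satisfy $M=\bigoplus_\lambda e_\lambda M$, and similarly on the right. Maps have degree zero, and $M\langle k\rangle_d=M_{d-k}$. The \emph{weights} of $M$ are the $\lambda$ with $e_\lambda M\neq0$. We call $M$ \emph{locally finite dimensional} if all $e_\lambda M_d$ are finite dimensional. We write $P(\lambda)=Ae_\lambda$, and $L(\lambda)=D_\lambda$ for its irreducible quotient.
\end{defi}

\begin{defi}\label{linear}
A projective resolution $P^\bullet$ is \emph{linear} if each $P^n$ is a direct sum of modules $P(\lambda)\langle n\rangle$. The same definition applies to right modules, and \emph{linear injective resolutions} are defined dually.
\end{defi}

Now let $\Lambda$ be a poset. For a lower set $\Gamma\subseteq\Lambda$, let $J_\Gamma$ be the ideal generated by the $e_\nu$ with $\nu\notin\Gamma$. Put $A_\Gamma=A/J_\Gamma$ and $M_\Gamma=M/J_\Gamma M$. Thus $M_\Gamma$ is the largest quotient of $M$ with weights in $\Gamma$, and $M\mapsto M_\Gamma$ is right exact. For $\Gamma=\{\nu\mid\nu\leq\lambda\}$ we write $A_{\leq\lambda}$. The left and right \emph{standard modules} are
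\[
\Delta(\lambda)=A_{\leq\lambda}e_\lambda,\qquad \Delta^{\op}(\lambda)=e_\lambda A_{\leq\lambda}.
\]
The \emph{costandard module} $\nabla(\lambda)$ is the graded dual $\bigoplus_{\nu,d}\Hom_\Bbbk(\Delta^{\op}(\lambda)_de_\nu,\Bbbk)$.

A \emph{$\Delta$-flag} of $M$ is a filtration by submodules with sections of the form $\Delta(\kappa)\langle k\rangle$. It may be infinite, provided that for each $d$ only finitely many sections have $k\leq d$ and these make up a filtration of $M_{\leq d}$.

\begin{defi}\label{hw}
Suppose that all intervals $[\lambda,\mu]$ in $\Lambda$ are finite. Let $\cR$ be the category of locally finite dimensional modules. If all $Ae_\lambda$ and $e_\lambda A$ are finite dimensional, we also allow $\cR$ to be the category of finite dimensional modules. Then $\cR$ is a \emph{highest weight category} if for every $\lambda\in\Lambda$:
\begin{enumerate}
\item[(H1)] $e_\lambda A_{\leq\lambda}e_\lambda=D_\lambda$;
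\item[(H2)] the kernel $K(\lambda)$ of $P(\lambda)\to\Delta(\lambda)$ has a $\Delta$-flag whose sections $\Delta(\kappa)\langle k\rangle$ satisfy $\kappa\geq\lambda$.
\end{enumerate}
It is \emph{upper finite} if we take the first choice of $\cR$ and all sets $[\lambda,\infty)$ are finite. It is \emph{essentially finite} if we take the second choice.
\end{defi}

\begin{rem}\label{dictionary}
This covers \cite[Definition~2.3 and Remark~2.5]{HNS}. The stratum $\cR_{\leq\lambda}/\cR_{<\lambda}$ there is the category of modules over $e_\lambda A_{\leq\lambda}e_\lambda$, so (H1) says that it is simple, and the standard object is then $A_{\leq\lambda}e_\lambda$.

Also, a projective object of $\cR$ generated in degree $n$ has the form required in Definition~\ref{linear}. Indeed, it maps onto every finite partial sum of its projective cover $\bigoplus_i P(\lambda_i)\langle n\rangle$, so the two agree by comparing dimensions.
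\end{rem}

Graded duality turns a linear injective resolution of $\nabla(\lambda)$ into a linear projective resolution of $\Delta^{\op}(\lambda)$. So in a standard Koszul category, \emph{all $\Delta(\lambda)$ and all $\Delta^{\op}(\lambda)$ have linear projective resolutions}. This is the form in which we use the hypothesis.

\begin{thm}\label{main}
Let $\cR$ be a standard Koszul highest weight category. Then every $L(\mu)$ has a linear projective resolution. If $\dim A_1e_\lambda<\infty$ for all $\lambda$, then its terms are finitely generated, and so it lies in $\cR$.
\end{thm}

The condition $\dim A_1e_\lambda<\infty$ is automatic in the essentially finite case. In the upper finite case it is assumed in \cite{HNS}, see the Outlook and the proof of Theorem~2.17 there. Hence Theorem~\ref{main} contains Theorem~\ref{intro}. Example~\ref{star} explains the role of this condition.

We begin with the usual test for linearity, which has an evident version for right modules.

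\begin{lem}[Homological criterion]\label{crit}
Let $M$ be generated in degree $0$. If $M$ has a linear projective resolution, then $\Tor^A_n(X,M)$ is concentrated in degree $n$ for every $n$ and every right module $X=X_0$. Conversely, if this holds for $X=A_0$, then $M$ has a linear projective resolution.
\end{lem}

\begin{proof}
The first claim follows from $X\otimes_AP(\lambda)\langle n\rangle=Xe_\lambda\langle n\rangle$. For the second, let $N$ be any non-negatively graded module and let $V$ be a graded $A_0$-complement of $A_{>0}N$ in $N$. Then $A\otimes_{A_0}V\to N$ is onto, by induction on the degree, and its kernel lies in $A_{>0}\otimes_{A_0}V$. Iterating gives a resolution $A\otimes_{A_0}V^\bullet$ of $M$ whose differentials are killed by $A_0\otimes_A-$. Hence $V^n\cong\Tor_n^A(A_0,M)$, and the resolution is linear.
\end{proof}

\subsection{Lower truncations}
The two lemmas of this subsection hold in any highest weight category. Their assertions can be checked in degrees $\leq d$, one $d$ at a time. As $A$ is positively graded, such a check involves only the components of degree $\leq d$ of the modules concerned, where every $\Delta$-flag is finite. We may therefore argue by induction along flags.

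\begin{lem}\label{flag}
Let $\Gamma$ be a lower set and let $N$ have a $\Delta$-flag. Then $N_\Gamma$ has a $\Delta$-flag consisting of those sections $\Delta(\kappa)\langle k\rangle$ of $N$ for which $\kappa\in\Gamma$.
\end{lem}

\begin{proof}
Write $J=J_\Gamma$ and note that $J^2=J$. The module $\Delta(\kappa)_\Gamma$ equals $\Delta(\kappa)$ if $\kappa\in\Gamma$, and it is zero otherwise. By right exactness it suffices to show that $M'_\Gamma\to M_\Gamma$ is injective whenever $M/M'\cong\Delta(\kappa)\langle k\rangle$. That is, we need $JM\cap M'\subseteq JM'$.

If $\kappa\in\Gamma$, then $JM\subseteq M'$, so $JM=J^2M\subseteq JM'$.

If $\kappa\notin\Gamma$, then no weight $\geq\kappa$ lies in $\Gamma$. So (H2) and right exactness give $K(\kappa)=JK(\kappa)$. Lift the generator of $\Delta(\kappa)\langle k\rangle$ to $y\in e_\kappa M_k$. Then $JM=Jy+JM'$, and
\[
Jy\cap M'\subseteq K(\kappa)y=JK(\kappa)y\subseteq JM'.\qedhere
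\]
\end{proof}

\begin{lem}\label{layer}
Let $\lambda$ be a maximal element of a lower set $\Gamma$. Then multiplication induces an isomorphism of graded $A$-bimodules
\[
\Delta(\lambda)\otimes_{D_\lambda}\Delta^{\op}(\lambda)\;\cong\;A_\Gamma e_\lambda A_\Gamma.
\]
\end{lem}

\begin{proof}
By (H2) and Lemma~\ref{flag}, each $A_\Gamma e_\nu$ has a $\Delta$-flag with sections $\Delta(\kappa)\langle k\rangle$, where $\nu\leq\kappa\in\Gamma$. Since the weights of $\Delta(\kappa)$ are $\leq\kappa$ and $\lambda$ is maximal,
\begin{equation}\label{vanish}
e_\lambda\Delta(\kappa)=0\qquad\text{for all }\kappa\in\Gamma\setminus\{\lambda\}.
\end{equation}
Hence $e_\lambda A_\Gamma e_\nu\neq0$ forces $\nu\leq\lambda$. All sections of $A_\Gamma e_\lambda$ have $\kappa=\lambda$, so $e_\nu A_\Gamma e_\lambda\neq0$ also forces $\nu\leq\lambda$. Thus the idempotents $e_\nu$ with $\nu\nleq\lambda$ kill both $A_\Gamma e_\lambda$ and $e_\lambda A_\Gamma$, which means that
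\[
A_\Gamma e_\lambda=\Delta(\lambda),\qquad e_\lambda A_\Gamma=\Delta^{\op}(\lambda).
\]

For an $A_\Gamma$-module $N$ we now have the multiplication map
\[
\Delta(\lambda)\otimes_{D_\lambda}e_\lambda N\longrightarrow N,
\]
whose source is an exact functor of $N$. Let $N=\Delta(\kappa)\langle k\rangle$ with $\kappa\in\Gamma$. If $\kappa\neq\lambda$, the source is zero by \eqref{vanish}. If $\kappa=\lambda$, the map is bijective by (H1). By induction along the flag, it is therefore injective for each $N=A_\Gamma e_\nu$, and so for their direct sum $N=A_\Gamma$. In that case its image is $A_\Gamma e_\lambda A_\Gamma$.
\end{proof}

\subsection{Downwards induction}
We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\mu\in\Lambda$. Choose projective resolutions $Q^\bullet\to A_0$ by right modules and $\varepsilon\colon P^\bullet\to L(\mu)$ by left modules. For a graded $A$-bimodule $N$ put
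\[
T_n(N)=H_n(Q^\bullet\otimes_AN\otimes_AP^\bullet),
\]
the homology of the total complex. Call $N$ \emph{pure} if $T_n(N)$ is concentrated in degree $n$ for all $n$. As the terms of $Q^\bullet$ and $P^\bullet$ are flat, a short exact sequence of bimodules gives a long exact sequence in $T_*$. So extensions of pure bimodules are pure. Directed unions of pure bimodules are pure too, since $T_n$ commutes with them.

The K\"unneth formula over the division algebra $D_\lambda$ identifies $T_n(\Delta(\lambda)\otimes_{D_\lambda}\Delta^{\op}(\lambda))$ with
\[
\bigoplus_{a+b=n}\Tor^A_a(A_0,\Delta(\lambda))\otimes_{D_\lambda}\Tor^A_b(\Delta^{\op}(\lambda),L(\mu)).
\]
By hypothesis and Lemma~\ref{crit}, the two factors lie in degrees $a$ and $b$. Hence $\Delta(\lambda)\otimes_{D_\lambda}\Delta^{\op}(\lambda)$ is pure.

Next we show that $B=A_{\leq\mu}$ is pure. Let $\Sigma=\{\nu\mid\nu\leq\mu\}$. For a finite upper subset $U$ of $\Sigma$, let $I_U$ be the ideal of $B$ generated by the $e_\lambda$ with $\lambda\in U$. Suppose that $\lambda$ is minimal in $U$, and put $U'=U\setminus\{\lambda\}$. Then $\lambda$ is maximal in the lower set $\Gamma=\Sigma\setminus U'$, and $B/I_{U'}=A_\Gamma$. Lemma~\ref{layer} gives
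\[
I_U/I_{U'}=A_\Gamma e_\lambda A_\Gamma\cong\Delta(\lambda)\otimes_{D_\lambda}\Delta^{\op}(\lambda).
\]
By induction on $|U|$, every $I_U$ is pure. Each $\lambda\in\Sigma$ lies in the finite upper subset $[\lambda,\mu]$, so $B$ is the directed union of the $I_U$. Hence $B$ is pure.

Since $L(\mu)$ is a $B$-module, the quasi-isomorphism $1\otimes\varepsilon$ factors as
\[
Q^\bullet\otimes_AP^\bullet\longrightarrow Q^\bullet\otimes_AB\otimes_AP^\bullet\longrightarrow Q^\bullet\otimes_AL(\mu).
\]
The first map is induced by $A\to B$, and the second is $q\otimes b\otimes p\mapsto q\otimes b\,\varepsilon(p)$. Consequently $T_n(B)\to\Tor_n^A(A_0,L(\mu))$ is onto, and its target is concentrated in degree $n$. By Lemma~\ref{crit}, $L(\mu)$ has a linear projective resolution.

Finally, take $P^\bullet$ to be the linear resolution given by that lemma. As $P^{n+2}$ vanishes in degree $n+1$, the differential embeds $P^{n+1}_{n+1}$ in $P^n_{n+1}=A_1P^n_n$. If all $A_1e_\lambda$ are finite dimensional, then so is every $P^n_n$, by induction from $P^0=P(\mu)$. Thus every $P^n$ is finitely generated.
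\end{proof}

\begin{ex}\label{star}
Without the condition on $A_1$, the linear resolution may leave $\cR$. Let $\Lambda=\{\omega,1,2,\dots\}$, with $i<\omega$ for all $i\geq1$ and no other relations. Let $A$ be the algebra of the quiver with degree one arrows $a_i\colon\omega\to i$ and $b_i\colon i\to\omega$, subject to $b_ia_i=0$. Then $\Delta(\omega)=P(\omega)$, and there are exact sequences
\[
0\longrightarrow P(\omega)\langle1\rangle\longrightarrow P(i)\longrightarrow\Delta(i)\longrightarrow0.
\]
Exchanging $a_i$ and $b_i$ gives the same for right modules, so $\cR$ is upper finite and standard Koszul. The linear resolution of $L(\omega)$ has $P^1=\bigoplus_iP(i)\langle1\rangle$, and $e_\omega P^1_2$ is infinite dimensional.
\end{ex}

\end{document}
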